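# A second-moment proof of the Parcet–Rogers localisation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Parcet–Rogers localisation theorem for directional maximal operators, in every dimension and for every $p>1$. Beyond basic real and Fourier analysis, it uses only the one-dimensional theorems of Hardy–Littlewood and Mikhlin. A variance computation replaces the inclusion–exclusion expansion, the multiparameter square functions and the vector-valued interpolation of the original proof.

## 1. Introduction

Let $n\ge2$, and take coordinates with respect to any orthonormal basis of $\mathbb R^n$. For $\Omega\subset\mathbb S^{n-1}$ and Schwartz $f$, put
$$
M_\Omega f(x)=\sup_{\omega\in\Omega}\ \sup_{r>0}\ \frac1{2r}\int_{-r}^r|f(x-s\omega)|\,ds .
$$
Let $\Sigma=\{(j,k):1\le j<k\le n\}$. For each $\sigma=(j,k)\in\Sigma$, fix $0<\lambda_\sigma<1$ and a sequence $(\theta_{\sigma,i})_{i\in\mathbb Z}$ with $0<\theta_{\sigma,i+1}\le\lambda_\sigma\theta_{\sigma,i}$. Partition $\Omega$ into $\Omega_{\sigma,\infty}=\{\omega\in\Omega:\omega_j\omega_k=0\}$ and the sectors
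$$
\Omega_{\sigma,i}=\{\omega\in\Omega\setminus\Omega_{\sigma,\infty}:\ \theta_{\sigma,i+1}<|\omega_k/\omega_j|\le\theta_{\sigma,i}\},\qquad i\in\mathbb Z.
$$

**Theorem** (Parcet–Rogers [PR, Theorem A]). *Let $n\ge2$ and $p>1$. Then*
$$
\|M_\Omega\|_{p\to p}\le C\,\sup_{\sigma\in\Sigma}\ \sup_{i\in\mathbb Z\cup\{\infty\}}\|M_{\Omega_{\sigma,i}}\|_{p\to p},
$$
*where $C$ depends only on $n$, $p$ and the constants $\lambda_\sigma$.*

### Previous work

Lacunary directions in the plane were treated by Strömberg [Str] and Córdoba–Fefferman [CF]. Nagel, Stein and Wainger [NSW] reached all $p>1$, and Sjögren and Sjölin [SS] treated lacunarity of finite order. Planar localisation principles are due to Alfonseca, Soria and Vargas [ASV] and to Alfonseca [A]. In higher dimensions, particular sets of directions were treated in [NSW] and by Carbery [C]. Iterating the theorem bounds $M_\Omega$ for all these lacunary sets. See [DP2] for a recent survey.

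The simplest proof of the theorem previously known to me is the original one. The later weighted arguments of [DP1, ADP] are adaptations of it. It has four parts.

1. Remove the low frequencies with the strong maximal function, and observe that the remaining frequencies lie in a union of $\binom n2$ wedges.
2. Introduce smooth wedge multipliers, and expand by inclusion–exclusion into $2^{\binom n2}-1$ products of them.
3. Prove a multi-index square function estimate for each product, using Khintchine's inequality and the multiparameter Marcinkiewicz theorem.
4. Deduce the case $p\ge2$ from a vector-valued estimate. For $p<2$, also interpolate between $L^p(\ell^p)$ and $L^p(\ell^\infty)$, and absorb.

### What is new

We keep part 1, which we reprove in a few lines, and replace parts 2–4 by one argument that works for all $p$ at once.

By duality, the task is to estimate a sum $h=\sum_v h_v$ of nonnegative directional averages. We write down random weights $X_v$ and a random multiplier $Y$, all of mean one, such that $Y(D)$ annihilates $\sum_v X_vh_v$ apart from its low-frequency terms. Since $Y(D)$ averages to the identity, it remains to estimate $h-\sum_v X_vh_v$. Weights of directions that share no sector are pairwise independent, so a second moment suffices. The multiplier $Y$ is a product of functions of one variable, so no multiparameter theory is needed.

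The same proof gives a weak-type version of the theorem (Section 4). We do not optimise $C$, and our constant grows quickly as $p\to1$.

Several ingredients are borrowed. The removal of low frequencies is from [NSW], and the geometric observation (3) below is from [PR]. Passing to dual sums is in the spirit of the covering arguments of [CF, ASV]. The final absorption has a counterpart in an argument of Christ used in [C, A, PR], and in standard proofs of Rosenthal's inequality. The pairwise independence of the terms of a random arithmetic progression modulo one is classical.

### Tools and notation

The case $p=\infty$ is trivial, so fix $1<p<\infty$ and let $q=p/(p-1)$. Constants implied by $\lesssim$ depend only on $n$ and $p$. We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$, and $m(D)$ for the Fourier multiplier operator with symbol $m$.

We use two classical facts [St, Chapter I §1 and Chapter IV §3].

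* **Hardy–Littlewood.** The maximal operator on the line is bounded on $L^p(\mathbb R)$.
* **Mikhlin.** If $m\in C^1(\mathbb R\setminus\{0\})$ and $|m(s)|+|sm'(s)|\le A$, then $m(D)$ has norm at most $C_qA$ on $L^q(\mathbb R)$.

By Fubini's theorem, both remain true when the operator acts in one variable of $\mathbb R^n$. We write $M_j$ for the maximal operator in the $j$th variable.

## 2. The main inequality

Fix an even Schwartz function $\varphi\ge\mathbf 1_{[-1,1]}$ on $\mathbb R$ with $\widehat\varphi$ supported in $[-1,1]$. For example, take $\varphi=(\widehat\psi)^2$, where $\psi\ge0$ is smooth, even, supported in $[-\frac12,\frac12]$ and of integral $2$. For $v\in\mathbb R^n$ let
$$
A_vf(x)=\int_{\mathbb R}f(x-sv)\varphi(s)\,ds .
$$
This operator preserves positivity, is self-adjoint, and has symbol $\widehat\varphi(v\cdot\xi)$. For $\omega\in\mathbb S^{n-1}$ and $r>0$,
$$
\frac1{2r}\int_{-r}^r|f(x-s\omega)|\,ds\le A_{r\omega}|f|(x)\lesssim M_{\{\omega\}}f(x).\tag{1}
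$$

**All logarithms are to base $2n$.** Let $\mathbb R^n_*$ be the set of vectors with no zero coordinate. For $v\in\mathbb R^n_*$ and $\sigma=(j,k)$, put
$$
\ell_\sigma(v)=\big\lfloor\log|v_k/v_j|\big\rfloor .
$$

**Proposition.** *Let $V\subset\mathbb R^n_*$ be finite. For $v\in V$, let $g_v\ge0$ be a bounded Borel function of compact support, and let $h_v=A_vg_v$. Put*
$$
g=\sum_v g_v,\qquad h=\sum_v h_v,\qquad h_{\sigma,l}=\sum_{v:\ \ell_\sigma(v)=l}h_v,\qquad H=\max_{\sigma\in\Sigma,\ l\in\mathbb Z}h_{\sigma,l}.
$$
*Then $\|h\|_q\lesssim\|g\|_q+\|H\|_q$.*

**Proof.** Split $V$ into $10^{|\Sigma|}$ classes according to the residues of the integers $\ell_\sigma(v)$ modulo $10$. Passing to one class can only decrease $g$ and $H$. By the triangle inequality, we may therefore assume that
$$
\ell_\sigma(v)\equiv\ell_\sigma(w)\pmod{10}\qquad\text{for all }v,w\in V,\ \sigma\in\Sigma.
$$
Note that $h\in L^2\cap L^q$, since $V$ is finite.

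**Step 1: low frequencies.** Fix a real, even $\eta\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $[-2,2]^n$. Define an even Schwartz function $K$ by $\widehat K(\zeta)=\widehat\varphi(\zeta_1+\dots+\zeta_n)\eta(\zeta)$, and let
$$
L_vu(x)=\int_{\mathbb R^n} u(x_1-v_1y_1,\dots,x_n-v_ny_n)K(y)\,dy .
$$
Since $|K(y)|\lesssim\prod_j(1+y_j^2)^{-1}$, we have $|L_vu|\lesssim M_1\cdots M_nu$. For constants $|c_v|\lesssim1$ and Schwartz $u$, it follows that
$$
\Big|\int u\sum_vc_vL_vg_v\Big|\lesssim\sum_v\int g_v|L_vu|\lesssim\int g\,M_1\cdots M_nu\lesssim\|g\|_q\|u\|_p .
$$
Hence
$$
\Big\|\sum_vc_vL_vg_v\Big\|_q\lesssim\|g\|_q.\tag{2}
$$

The symbol of $A_v-L_v$ is $\widehat\varphi(\zeta_1+\dots+\zeta_n)(1-\eta(\zeta))$, where $\zeta_j=v_j\xi_j$. Suppose that it is nonzero at $\xi\in\mathbb R^n_*$. Then $|\sum_j\zeta_j|\le1$, while a largest term has modulus $\mu\ge2$. The sum of the other terms has modulus at least $\mu/2$, so one of them has modulus between $\mu/(2n)$ and $\mu$. Thus $\big|\log|\zeta_k/\zeta_j|\big|\le1$ for some $j<k$, and so
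$$
\big|\ell_\sigma(v)-\log|\xi_j|+\log|\xi_k|\big|\le2\quad\text{for some }\sigma=(j,k).\tag{3}
$$

**Step 2: random weights and a random multiplier.** Fix a smooth $1$-periodic function $F\ge0$ with $\int_0^1F=1$, such that $F(s)=0$ whenever $\operatorname{dist}(s,\mathbb Z)\ge\frac1{10}$. For each $\sigma\in\Sigma$, choose $a_\sigma,b_\sigma\in[0,1]$ and $t_\sigma\in[0,\frac1{10}]$ uniformly at random, all independently. For $v\in V$ and $\xi\in\mathbb R^n_*$, define
$$
X_v=\prod_{\sigma\in\Sigma}F\big(\tfrac12+a_\sigma-b_\sigma+t_\sigma\ell_\sigma(v)\big),
$$
$$
Y(\xi)=\prod_{\sigma=(j,k)\in\Sigma}F\big(a_\sigma+t_\sigma\log|\xi_j|\big)\,F\big(b_\sigma+t_\sigma\log|\xi_k|\big).
$$
Both are nonnegative and $\lesssim 1$. Integrating first in the $a_\sigma$ and $b_\sigma$ gives
$$
\mathbb EX_v=\mathbb EY(\xi)=1.
$$
We need three further properties.

**(a)** *$\|Y(D)\|_{q\to q}\lesssim1$ for every outcome.*

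Each factor of $Y$ is a function of one variable of the form $m(s)=F(a+t\log|s|)$. It satisfies $|m(s)|+|sm'(s)|\le\|F\|_\infty+\|F'\|_\infty$, so Mikhlin's theorem applies.

**(b)** *$X_vY(D)A_v=X_vY(D)L_v$ for every outcome and every $v\in V$.*

Suppose that $X_v$, $Y(\xi)$ and the symbol of $A_v-L_v$ at $\xi\in\mathbb R^n_*$ are all nonzero. Take $\sigma$ as in (3). The three arguments of $F$ belonging to $\sigma$ are each at distance less than $\frac1{10}$ from $\mathbb Z$. The first, minus the second, plus the third equals
$$
\tfrac12+t_\sigma\big(\ell_\sigma(v)-\log|\xi_j|+\log|\xi_k|\big).
$$
This number is therefore at distance less than $\frac3{10}$ from $\mathbb Z$. But by (3) it lies in $[\frac3{10},\frac7{10}]$, a contradiction.

**(c)** *If $\ell_\sigma(v)\ne\ell_\sigma(w)$ for every $\sigma$, then $X_v$ and $X_w$ are independent.*

Fix $\sigma$ and work modulo $1$. The corresponding argument of $F$ in $X_v$ is uniform and independent of $t_\sigma$. The argument in $X_w$ differs from it by $t_\sigma(\ell_\sigma(w)-\ell_\sigma(v))$. This difference is also uniform, because $\ell_\sigma(w)-\ell_\sigma(v)$ is a nonzero multiple of $10$. So the two arguments are independent. Different $\sigma$ involve independent variables, and (c) follows.

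**Step 3: the second moment.** Let $Z=\sum_v(1-X_v)h_v$, so that $h=Z+\sum_vX_vA_vg_v$. By (b),
$$
Y(D)h=Y(D)\Big(Z+\sum_vX_vL_vg_v\Big).
$$
Thus (a) and (2) give $\|Y(D)h\|_q\lesssim\|Z\|_q+\|g\|_q$. Since $\mathbb EY=1$, the theorems of Plancherel and Fubini give $\langle h,u\rangle=\mathbb E\langle Y(D)h,u\rangle$ for every Schwartz $u$. Hence
$$
\|h\|_q\lesssim\|g\|_q+\big(\mathbb E\|Z\|_q^q\big)^{1/q}.\tag{4}
$$

We estimate $Z$ pointwise. The covariance $\mathbb E[(1-X_v)(1-X_w)]$ is bounded. By (c), it vanishes unless $\ell_\sigma(v)=\ell_\sigma(w)$ for some $\sigma$. As the $h_v$ are nonnegative,
$$
\mathbb EZ^2\lesssim\sum_\sigma\ \sum_{v,w:\ \ell_\sigma(v)=\ell_\sigma(w)}h_vh_w=\sum_\sigma\sum_lh_{\sigma,l}^2\le|\Sigma|\,hH.
$$
Also $|Z|\lesssim h$, so
$$
\mathbb E|Z|^q\lesssim h^{q-1}\,\mathbb E|Z|\le h^{q-1}(\mathbb EZ^2)^{1/2}\lesssim h^{q-1/2}H^{1/2}.
$$
Integrate over $\mathbb R^n$, apply Hölder's inequality, and substitute in (4). For some $C_0=C_0(n,p)$ we obtain
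$$
\|h\|_q\le C_0\|g\|_q+C_0\|h\|_q^{1-\frac1{2q}}\|H\|_q^{\frac1{2q}}.
$$
Since $\|h\|_q$ is finite, either $\|h\|_q\le2C_0\|g\|_q$ or $\|h\|_q\le(2C_0)^{2q}\|H\|_q$. ∎

## 3. Proof of the theorem

Let $B$ be the double supremum in the theorem. We may assume that $\Omega\ne\emptyset$ and $B<\infty$. Then $B\ge1$, since $M_{\{\omega\}}f\ge|f|$. Directions with a zero coordinate lie in $\bigcup_\sigma\Omega_{\sigma,\infty}$ and contribute at most $|\Sigma|B$ to the norm. So we may also assume that $\Omega\subset\mathbb R^n_*$. Put
$$
N=2+\max_\sigma\frac1{\log(1/\lambda_\sigma)}.
$$

Fix a Schwartz function $f$. By (1), continuity of $A_v|f|$ in $v$, and monotone convergence, it suffices to prove
$$
\Big\|\max_{v\in V}A_v|f|\Big\|_p\lesssim NB\|f\|_p\tag{5}
$$
for every finite $V\subset\{r\omega:r>0,\ \omega\in\Omega\}$.

Partition $\mathbb R^n$ into Borel sets $E_v$ such that the maximum is attained at $v$ on $E_v$. Let $g\ge0$ be a bounded Borel function of compact support. Put $g_v=g\mathbf 1_{E_v}$, and use the notation of the Proposition. Then
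$$
\int g\,\max_{v\in V}A_v|f|=\int h\,|f|\lesssim\big(\|g\|_q+\|H\|_q\big)\|f\|_p.\tag{6}
$$

It remains to bound $H$. Fix $\sigma$ and $l$. The intervals $(\log\theta_{\sigma,i+1},\log\theta_{\sigma,i}]$ partition $\mathbb R$ and have length at least $\log(1/\lambda_\sigma)$, so at most $N$ of them meet $[l,l+1)$. The directions of the vectors $v\in V$ with $\ell_\sigma(v)=l$ therefore lie in $\bigcup_{i\in I}\Omega_{\sigma,i}$, for some $I$ with $|I|\le N$.

Write $g_{\sigma,l}=\sum_{v:\,\ell_\sigma(v)=l}g_v$. For Schwartz $u$, (1) gives
$$
\Big|\int h_{\sigma,l}\,u\Big|\le\sum_{v:\ \ell_\sigma(v)=l}\int g_v\,A_v|u|\lesssim\sum_{i\in I}\int g_{\sigma,l}\,M_{\Omega_{\sigma,i}}u\le NB\|g_{\sigma,l}\|_q\|u\|_p.\tag{7}
$$
So $\|h_{\sigma,l}\|_q\lesssim NB\|g_{\sigma,l}\|_q$. Since the sets $E_v$ are disjoint,
$$
\|H\|_q^q\le\sum_\sigma\sum_l\|h_{\sigma,l}\|_q^q\lesssim(NB)^q\sum_\sigma\sum_l\|g_{\sigma,l}\|_q^q=|\Sigma|\,(NB)^q\|g\|_q^q.
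$$
Insert this in (6) and take the supremum over $g$ with $\|g\|_q\le1$. This proves (5), and with it the theorem. ∎

## 4. A by-product: weak type

The Proposition holds for each individual family $(g_v)$, so it can be applied to indicator functions alone. This gives the following statement, which is not in [PR].

**Corollary.** *For $1<p<\infty$, the theorem also holds with the $L^p\to L^{p,\infty}$ norm on both sides.*

**Proof.** Repeat Section 3 with $B$ the supremum of the weak-type norms. We still have $B\gtrsim1$, and directions with a zero coordinate still contribute $\lesssim B$. Take $g=\mathbf 1_E$, where $E$ is a bounded Borel subset of $\{\max_{v\in V}A_v|f|>\alpha\}$ and $\alpha>0$.

Each $g_{\sigma,l}$ is now an indicator function. The last step of (7) therefore holds with an extra factor $q$, by the inequality $\int_G|U|\le q|G|^{1/q}\|U\|_{p,\infty}$. As before, $\|H\|_q\lesssim NB|E|^{1/q}$, and (6) gives
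$$
\alpha|E|\lesssim NB\,|E|^{1/q}\|f\|_p .
$$
Thus $\alpha|E|^{1/p}\lesssim NB\|f\|_p$, uniformly in $E$, $V$ and $\alpha$. ∎
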